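\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\Cross}{\mathsf{Cross}}
\newcommand{\GT}{\mathsf{GT}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\cbs}{\operatorname{cbs}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Finding a crossing is no harder than naming it\\ for randomized protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Cross_{N,L}$ denote the following two-party form of the intermediate value theorem. Alice holds $L$-bit integers $x_0,\dots,x_N$ and Bob holds $L$-bit integers $y_0,\dots,y_N$, with $x_0\le y_0$ and $x_N\ge y_N$. They must find a place where the two sequences cross. Binary search does this with $O(\log N)$ comparisons, and one comparison costs $\Theta(\log L)$ bits of randomized communication.

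We show that the randomized communication complexity of $\Cross_{N,L}$ is
\[
\Theta\big(\log N\cdot\log(2+L/\log N)\big)
\]
for all $N$ and $L$. In particular, when $L=\Theta(\log N)$ a crossing can be found with $O(\log N)$ bits, which is what it takes to write one down. This closes the gap between $\Omega(\log N)$ and $O(\log N\log\log N)$ that Br\^anzei and Nisan (EC'19) left open for randomized protocols. The lower bound comes from a new lifting theorem for the Greater-Than gadget.

As a consequence, two players can find an $\eps$-perfect division of a cake with two cuts by exchanging $O(\log(1/\eps))$ bits, which is optimal. We also obtain tight bounds for two-party local search on a path.
\end{abstract}

\section{Introduction.}

\begin{quote}
{\em ``You don't know how to manage Looking-glass cakes,'' the Unicorn remarked. ``Hand it round first, and cut it afterwards.''}

\hfill --- Lewis Carroll, {\em Through the Looking-Glass}
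\end{quote}

\noindent{\bf The crossing problem.}
In the problem $\Cross_{N,L}$, Alice receives $x_0,\dots,x_N$ and Bob receives $y_0,\dots,y_N$, all in $\{0,\dots,2^L-1\}$, with the promise that $x_0\le y_0$ and $x_N\ge y_N$. An index $j\in\{1,\dots,N\}$ is an \emph{up-crossing} if
\[
x_{j-1}\le y_{j-1}\quad\text{and}\quad x_j\ge y_j,
\]
and a \emph{down-crossing} if both inequalities hold in the opposite direction. The players must output a crossing of either kind.

Br\^anzei and Nisan \cite{BN19} introduced this problem, with entries in $\{0,\dots,N\}$, and showed that it captures the communication needed to divide a cake perfectly between two players. They gave a deterministic protocol with $O(\log^2N)$ bits, a randomized protocol with $O(\log N\log\log N)$ bits, and a lower bound of $\Omega(\log N)$. They left closing the gap as an open problem. They also showed that $O(\log N)$ bits suffice in the special case where $x$ is increasing and $y$ is decreasing, a result that Hollender and Rubinstein \cite{HoR23} later used for envy-free division among four players.

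\medskip\noindent{\bf The cost of a comparison.}
The randomized protocol of \cite{BN19} is a binary search in which each step compares some $x_j$ with $y_j$. Nisan \cite{Nis93} showed that two $L$-bit integers can be compared with $O(\log L)$ bits, and Viola \cite{Vio15} showed that this is optimal. Braverman and Weinstein \cite{BW16} proved the same lower bound for information cost, so by the direct sum theorem for information \cite{BR14}, $k$ unrelated comparisons cost $\Omega(k\log L)$ bits. A better protocol therefore cannot come from a general method for batching comparisons.

\medskip\noindent{\bf This work: Searching without paying for each comparison.}
We show that the players can exploit their freedom to choose \emph{which} entries to compare. In effect, the $L$ bits of precision can be shared among the $\log N$ steps of the search, so that each step costs as much as a comparison of numbers with $L/\log N$ bits. We also show that no further saving is possible.

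\subsection{Our Results.}

We write $\R(\cdot)$ for public-coin communication complexity with error at most $1/3$. Our main result is the following protocol.

\begin{theorem}\label{thm:upper}
For all $N\ge2$ and $L\ge1$,
\[
\R(\Cross_{N,L})=O\big(\log N\cdot\log(2+L/\log N)\big).
\]
The same bound holds if the players are required to find an up-crossing.
\end{theorem}

It is optimal throughout the range of parameters.

\begin{theorem}\label{thm:lower}
For all $N\ge2$ and $L\ge1$,
\[
\R(\Cross_{N,L})=\Omega\big(\log N\cdot\log(2+L/\log N)\big).
\]
\end{theorem}

\begin{remark}
The problem of \cite{BN19} has $L=\lceil\log(N+1)\rceil$, so its randomized complexity is $\Theta(\log N)$. In this case the players can check their answer with $O(\log N)$ further bits and restart if it is wrong, so the bound also holds for the expected cost of zero-error protocols. By Newman's theorem \cite{New91}, private coins suffice. We prove nothing new about deterministic protocols.
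\end{remark}

Theorem~\ref{thm:lower} is a case of a general statement. Let $\calS$ be a search problem in which every input $\sigma\in\{-1,1\}^n$ has at least one solution. In the problem $\calS\circ\GT_L$, Alice and Bob hold $x,y\in\{0,\dots,2^L-1\}^n$ with $x_j\ne y_j$ for all $j$, and they must solve $\calS$ on the vector of signs of $x-y$.

We recall the \emph{critical block sensitivity} of Huynh and Nordstr\"om \cite{HN12}. An input is \emph{critical} if it has exactly one solution. Let $f$ be a function that picks a solution for each input. A block $B$ of coordinates is \emph{sensitive} for $f$ at $\sigma$ if $f(\sigma^B)\ne f(\sigma)$, where $\sigma^B$ is $\sigma$ with the signs in $B$ reversed. Then $\cbs(\calS)$ is the largest $r$ such that every such $f$ has $r$ disjoint sensitive blocks at some critical input.

\begin{theorem}\label{thm:lift}
There is an absolute constant $C_0$ such that for every search problem $\calS$ over $\{-1,1\}^n$ and every $L\ge C_0\log(2n)$,
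\[
\R(\calS\circ\GT_L)=\Omega\left(\cbs(\calS)\cdot\log\frac{L}{\log(2n)}\right).
\]
\end{theorem}

\begin{remark}
When $L\ge(\log n)^{1+\Omega(1)}$, the factor gained in Theorem~\ref{thm:lift} is $\Theta(\log L)$, the full cost of the gadget. Theorem~\ref{thm:upper} shows that the term $\log(2n)$ cannot be removed, because finding a sign change has critical block sensitivity $\Omega(\log n)$ (Lemma~\ref{lem:cbs}).
\end{remark}

We give two applications. In the cake-cutting model of \cite{BN19}, each player holds a probability measure on $[0,1]$ whose density is at most a fixed constant $D$. A partition into two pieces is \emph{$\eps$-perfect} if both players value each piece at $1/2\pm\eps$. The previous best randomized protocol with two cuts used $O(\log(1/\eps)\log\log(1/\eps))$ bits, and $\Omega(\log(1/\eps))$ bits are necessary \cite{BN19}. In two-party local search \cite{BDN19}, Alice and Bob hold functions $f$ and $g$ on the vertices of a known graph, and they seek a vertex at which $f+g$ is at least as large as at every neighbor.

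\begin{theorem}\label{thm:apps}\leavevmode
\begin{enumerate}
\item[(i)] Two players can find an $\eps$-perfect partition with at most two cuts using $O(\log(1/\eps))$ bits of randomized communication.
\item[(ii)] For $N\ge2$ and $L\ge2\lceil\log N\rceil$, two-party local search on the $N$-vertex path with $L$-bit values has randomized communication complexity $\Theta(\log N\cdot\log(2+L/\log N))$.
\end{enumerate}
\end{theorem}

\subsection{Related Work and Our Techniques.}

Nisan's comparison protocol \cite{Nis93} spends its bits on finding the order of magnitude of the difference between the two numbers. Our protocol arranges for this magnitude to be predictable. Instead of testing a midpoint, the players sample a position at random, favoring positions where the difference is large. They learn the sign at this position first, and they uncover its location later, one bit at a time and only as needed. A single potential function measures their progress and also predicts the rate at which they should sample.

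The sampling step uses the familiar tools of exponential clocks and geometric subsampling (see Cohen \cite{Coh97} and Jowhari, Sa\u{g}lam, and Tardos \cite{JST11}). We describe the protocol in terms of equality queries, and we implement these with a theorem of Harms and Riazanov \cite{HR24} that builds on \cite{FRPU94,Nis93}.

The closest earlier result to Theorem~\ref{thm:lift} is the $\Omega(\cbs(\calS))$ bound of \cite{HN12} and of G\"o\"os and Pitassi \cite{GP18}, which uses a gadget of constant size. The lifting theorems for randomized query complexity in \cite{GPW20,CFKMP21} do gain the cost of the gadget. However, they require either the index gadget or exponentially small discrepancy, and so do not apply to Greater-Than.

The difficulty in proving Theorem~\ref{thm:lift} is that a sensitive block may be long, and the players may compare sums over many of its coordinates. We need the magnitude of every such sum to be unpredictable. We achieve this by drawing the differences from a discrete stable law \cite{SvH79} of small index. Its Fourier coefficients have logarithms in a thin cone, which gives a discrepancy bound that does not depend on the length of the block. We turn this into an information bound by a variant of the arguments of \cite{BW16,KLLRX15}, and we add up the blocks with the direct sum argument of \cite{BBCR13,BR14}.

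\medskip\noindent{\bf Notation and Organization.}
Logarithms are in base $2$ unless written $\ln$. The output of a protocol is determined by its transcript and its public coins. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}, Section~\ref{sec:lower} proves Theorems~\ref{thm:lower} and~\ref{thm:lift}, and Section~\ref{sec:apps} proves Theorem~\ref{thm:apps}.

\section{The Upper Bound: Proof of Theorem~\ref{thm:upper}.}\label{sec:upper}

After setting up the basic operations in Sections~\ref{sec:eq} and~\ref{sec:probes}, we describe the protocol in Section~\ref{sec:protocol}. We bound its number of rounds in Section~\ref{sec:progress} and its total cost in Section~\ref{sec:cost}.

We first remove ties. Replace $(x_0,y_0)$ by $(2x_0,2y_0+1)$, and replace $(x_j,y_j)$ by $(2x_j+1,2y_j)$ for $j\ge1$. Call position $j$ \emph{negative} if now $x_j<y_j$, and \emph{positive} otherwise. Position $0$ is negative, position $N$ is positive, and a negative position followed by a positive one is an up-crossing of the original input. Let
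\[
h=\lceil\log N\rceil\quad\text{and}\quad\lambda=\lceil(L+1)/h\rceil,
\]
so that all entries are less than $2^{\lambda h}$. Repeat the last pair until the positions are $0,1,\dots,2^h+1$. The added positions are positive, so they create no new answers. It suffices to give a protocol of cost $O(h\log(2\lambda))$.

\subsection{Equality Queries.}\label{sec:eq}

In an \emph{equality query}, each player privately forms a string, and both learn whether the two strings are equal. Such queries can be simulated at constant amortized cost.

\begin{theorem*}[Harms--Riazanov \cite{HR24}]
Suppose that a two-party function with values in an arbitrary set is computed by a deterministic protocol that makes at most $q$ equality queries. Then it has a public-coin protocol with error $\delta$ and $O(q+\log(1/\delta))$ bits of communication.
\end{theorem*}

We use a version of Nisan's comparison protocol whose cost depends only on the difference of the inputs.

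\begin{lemma}\label{lem:compare}
Let Alice and Bob hold integers $a,b\ge0$ with $|a-b|\le2^s$, where $s\ge0$ is an integer unknown to them. They can determine the sign of $a-b$ with $O(\log(2+s))$ equality queries.
\end{lemma}

\begin{proof}
Let $e_t=\lfloor a/2^t\rfloor-\lfloor b/2^t\rfloor$. For any given integer $c$, one query tests whether $e_t=c$. Since $|e_t-2e_{t+1}|\le1$, the condition $|e_t|\le1$ implies $|e_{t+1}|\le1$. The condition holds for $t=s$. So the players can find the least $t\ge0$ with $|e_t|\le1$ by doubling and binary search, with $O(\log(2+s))$ queries. If $t=0$, they have learned $a-b$. Otherwise $2\le|e_{t-1}|\le3$, and four more queries determine $e_{t-1}$, which has the same sign as $a-b$.
\end{proof}

\subsection{Probes and Samples.}\label{sec:probes}

A \emph{probe} is a pair $p=(j,\ell)$, where $j$ is a position and $0\le\ell<h$. Define
\[
\Delta(p)=\lfloor x_j/2^{\lambda\ell}\rfloor-\lfloor y_j/2^{\lambda\ell}\rfloor,
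\]
and call $p$ \emph{active} if $\Delta(p)\ne0$. In that case $\Delta(p)$ has the sign of position $j$. Since $x_j\ne y_j$, there is an $\ell_j\ge0$ such that $(j,\ell)$ is active exactly when $\ell\le\ell_j$. The \emph{depth} of an active probe is $d(p)=\ell_j-\ell+1$. The entries $x_j$ and $y_j$ agree on all bits above the lowest $\lambda(\ell_j+1)$, so
\begin{equation}\label{eq:depth}
|\Delta(p)|\le2^{\lambda d(p)}.
\end{equation}
The \emph{mass} of position $j$ is $\mu(j)=\sum_{\ell\le\ell_j}2^\ell$, which satisfies $1\le\mu(j)<2^h$. For a set $P$ of positions, let $\mu(P)=\sum_{j\in P}\mu(j)$. Depths and masses appear only in the analysis, as the players do not know them.

A \emph{sample} is a finite multiset $S$ of probes known to both players. Counting with multiplicity, let $K(S)$ be the number of its active probes, and let $Z(S)\ge K(S)$ be the sum of their depths. Let $\Delta(S,P)$ be the sum of $\Delta(p)$ over the probes of $S$ whose position is in $P$. If $\Delta(S,P)<0$ then $P$ contains a negative position, and if $\Delta(S,P)>0$ then it contains a positive one.

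\begin{fact}\label{fact:ops}
The players can perform the following operations.
\begin{enumerate}
\item[(a)] An \emph{emptiness test}, which decides whether $K(S)=0$, takes one query.
\item[(b)] A \emph{zero test}, which decides whether $\Delta(S,P)=0$, takes one query.
\item[(c)] A \emph{sign computation} for $\Delta(S,P)$ takes $O(\log(2+\lambda Z(S)))$ queries.
\end{enumerate}
\end{fact}

\begin{proof}
For (a), the players compare their lists of values $\lfloor x_j/2^{\lambda\ell}\rfloor$ and $\lfloor y_j/2^{\lambda\ell}\rfloor$ over $(j,\ell)\in S$. For (b) and (c), note that $\Delta(S,P)$ is a number known to Alice minus a number known to Bob. By (\ref{eq:depth}) its absolute value is at most $2^{\lambda Z(S)}$, so Lemma~\ref{lem:compare} applies.
\end{proof}

\subsection{The Protocol.}\label{sec:protocol}

The players maintain a public list $(P_1,\dots,P_r)$ of $r\ge2$ consecutive intervals of positions, called \emph{pieces}, whose sizes are powers of two. We call $P_1$ and $P_r$ the \emph{end pieces}. The list satisfies the following invariant.
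\begin{quote}
$P_1$ contains a negative position and $P_r$ contains a positive position. If $|P_1|>1$, then $P_1$ has a \emph{certificate}, which is a sample $C$ with $\Delta(C,P_1)<0$. If $|P_r|>1$, then $P_r$ has a certificate $C'$ with $\Delta(C',P_r)>0$.
\end{quote}
The initial list is $(\{0\},\{1,\dots,2^h\},\{2^h+1\})$. The protocol stops when the list is $(\{j-1\},\{j\})$ for some $j$, and it outputs $j$. By the invariant, this output is correct.

The \emph{weight} of a piece is $w(P)=|P|$, except that an end piece of size one has weight $0$. Each round consists of three steps.

\begin{enumerate}
\item {\bf Sample.} For each piece $P$ and each probe $(j,\ell)$ with $j\in P$, use fresh public coins to generate an independent Poisson process on $(0,\infty)$ of rate $w(P)2^\ell$. For $k\in\mathbb Z$, let $S(k)$ contain each probe once for each of its arrivals up to time $2^k$. Let $\kappa$ be the least integer such that $S(\kappa)$ has an active probe. Find $\kappa$ by emptiness tests, moving in unit steps from the previous round's value of $\kappa$ (from $0$ in the first round). Set $S=S(\kappa)$.

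\item {\bf Select.} Apply zero tests to $\Delta(S,P_1)$ and $\Delta(S,P_r)$. If either is nonzero, select that piece ($P_1$ if both are) and go to Step 3. Otherwise compute the sign of $\Delta(S,P_2\cup\dots\cup P_{r-1})$. If it is zero, end the round.

If it is negative, examine $P_2,P_3,\dots$ in this order until reaching a piece $P_i$ with $\Delta(S,P_i)<0$. Here each piece gets a zero test, followed by a sign computation only if the value is nonzero. Delete $P_1,\dots,P_{i-1}$, make $S$ the certificate of $P_i$, and select $P_i$. If it is positive, do the same from the right, starting at $P_{r-1}$ and with signs reversed.

\item {\bf Halve.} The selected piece $P$ is now an end piece. Suppose it is the first piece; the other case is the mirror image, with signs reversed. If $|P|=1$, do nothing. Otherwise let $C$ be its certificate, and let $P'$ and $P''$ be its left and right halves. Apply zero tests to $\Delta(C,P')$ and $\Delta(C,P'')$, and compute the sign of $\Delta(C,P')$ only if both are nonzero. As their sum is negative, the players now know whether $\Delta(C,P')<0$.

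If so, replace $P$ by the two pieces $P',P''$. If not, then $\Delta(C,P'')<0$; replace $P$ by $P''$ alone. In both cases the new first piece inherits the certificate $C$.
\end{enumerate}

Every round preserves the invariant, whatever sample is drawn.

\subsection{The Key Progress Lemma.}\label{sec:progress}

Define the potential of a list by
\[
V=\sum_{i=1}^r v_i,\qquad\text{where } v_i=w(P_i)\,\mu(P_i).
\]
This is a nonnegative integer. It is at most $2^{3h}$ initially, and it is $0$ exactly when the protocol stops. In the next two lemmas we fix the history before some round, with $V\ge1$.

\begin{lemma}\label{lem:sample}
The sample $S$ drawn in Step 1 has the following properties.
\begin{enumerate}
\item[(a)] $K(S)=1$ with probability at least $1/2$. Conditioned on this event, the active probe lies in $P_i$ with probability $v_i/V$.
\item[(b)] $\E[Z(S)^2]=O(1)$.
\item[(c)] $\E\,|\kappa+\log V|=O(1)$.
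\end{enumerate}
\end{lemma}

\begin{proof}
The arrivals of active probes together form a Poisson process of rate $V$. Label each arrival with its probe. The labels are independent and identically distributed, and they are independent of the arrival times. A label lies in $P_i$ with probability $v_i/V$. Given its position $j$, it has depth $d$ with probability at most $2^{\ell_j-d+1}/\mu(j)\le2^{1-d}$.

Let $\theta$ be the first arrival time. Then $V\theta$ is exponential with mean $1$, and $\theta\le2^\kappa<2\theta$. Hence $|\kappa+\log V|\le1+|\log(V\theta)|$, which gives (c).

The number $K=K(S)$ depends only on the arrival times. Given $\theta$, the variable $K-1$ is Poisson with mean $V(2^\kappa-\theta)\le V\theta$. Therefore $\Pr[K=1]\ge\E[e^{-V\theta}]=1/2$, which gives (a). It also follows that $\E[K^2]=O(1)$. If $d_1,d_2,\dots$ are the depths of the successive labels, then $Z(S)^2\le K\sum_{i\le K}d_i^2$. Thus $\E[Z(S)^2]\le\E[K^2]\cdot\E[d_1^2]=O(1)$.
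\end{proof}

\begin{lemma}\label{lem:progress}
The potential $V'$ after the round satisfies $V'\le V$ and $\E[V']\le\frac78V$.
\end{lemma}

\begin{proof}
Suppose that $P_i$ is selected. A sample has no probes in pieces of weight $0$, so $w(P_i)=|P_i|$. Either $P_i$ is a singleton that becomes an end piece and gets weight $0$, or it is replaced by pieces of half its size. In both cases its contribution to the potential falls by at least $v_i/2$. The other surviving pieces keep their weights. Moreover, either all pieces to the left of $P_i$ or all pieces to its right are deleted (vacuously, if $P_i$ was already an end piece). Thus
\begin{equation}\label{eq:drop}
V-V'\ \ge\ \frac{v_i}{2}+\min\Big\{\sum_{k<i}v_k,\ \sum_{k>i}v_k\Big\}.
\end{equation}
If no piece is selected, then $V'=V$.

When $K(S)=1$, the selected piece is the one that contains the active probe. Cut $[0,V]$ into consecutive segments of lengths $v_1,\dots,v_r$. The right side of (\ref{eq:drop}) is at least the average of $\min\{u,V-u\}$ over the $i$-th segment. By Lemma~\ref{lem:sample}(a),
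\[
\E[V-V']\ \ge\ \frac12\cdot\frac1V\int_0^V\min\{u,V-u\}\,du\ =\ \frac V8.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}.}\label{sec:cost}

Let $T$ be the number of rounds. By Lemma~\ref{lem:progress} and Markov's inequality, $\Pr[T>t]\le2^{3h}(7/8)^t$, so $\E[T]=O(h)$. For $t\le T$, let $V_t$ be the potential at the start of round $t$, let $\kappa_t$ and $S_t$ be the values found in Step 1, and let $Z_t=Z(S_t)$. We count the three kinds of operations separately.

\medskip\noindent\emph{Emptiness tests.} Round $t$ makes at most $|\kappa_t-\kappa_{t-1}|+2$ of them, where $\kappa_0=0$. Since $3h\ge\log V_1\ge\dots\ge\log V_T\ge0$, the triangle inequality bounds their total number by
\[
2T+6h+2\sum_{t\le T}|\kappa_t+\log V_t|.
\]

\noindent\emph{Zero tests.} A round makes $O(1)$ of them, plus at most one for each piece that it deletes in Step 2. The list starts with three pieces, and Step 3 lengthens it by at most one. So there are $O(T)$ zero tests in all.

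\medskip\noindent\emph{Sign computations.} We charge each of these to the round in which its sample was drawn. Consider $S_t$, and let $K=K(S_t)$. Step 2 of round $t$ makes at most $1+K$ sign computations, because the pieces are disjoint and a piece with a nonzero value contains an active probe. While $S_t$ serves as a certificate, Step 3 makes a sign computation only if both halves contain active probes of $S_t$. The number of these probes in the end piece then decreases, so this happens at most $K-1$ times. By Fact~\ref{fact:ops}(c), the charge to round $t$ is
\[
O\big(K\log(2+\lambda Z_t)\big)=O\big(Z_t^2\log(2\lambda)\big).
\]

The total number of queries is therefore
\[
O\Big(h+\sum_{t\le T}\big(|\kappa_t+\log V_t|+Z_t^2\log(2\lambda)\big)\Big).
\]
The event $t\le T$ is determined by the history before round $t$. Given any such history, the $t$-th summand has expectation $O(\log(2\lambda))$ by Lemma~\ref{lem:sample}. Hence the expected number of queries is at most some $q=O(h\log(2\lambda))$, on every input.

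Abort the protocol after $10q$ queries, which happens with probability at most $1/10$. For each fixing of the public coins we now have a deterministic protocol with at most $10q$ equality queries. Simulate it by the theorem of Harms and Riazanov with $\delta=1/10$. The resulting protocol uses $O(h\log(2\lambda))$ bits and outputs an up-crossing with probability at least $4/5$. \qed

\section{The Lower Bound: Proofs of Theorems~\ref{thm:lower} and~\ref{thm:lift}.}\label{sec:lower}

Section~\ref{sec:dist} constructs an input distribution for each sign pattern. Section~\ref{sec:info} shows that a protocol must reveal information in order to tell two such distributions apart. We combine these to prove Theorem~\ref{thm:lift} in Section~\ref{sec:lift}, and we deduce Theorem~\ref{thm:lower} in Section~\ref{sec:deduce}.

\subsection{The Hard Distributions.}\label{sec:dist}

Let $C_0=20\cdot2^{100}$, and assume that $L\ge C_0\log(2n)$. Set
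\[
M=2^L,\qquad\alpha=\frac{10\log(2n)}{L},\qquad\beta=\ln(100n).
\]
The power series of $1-(1-z)^\alpha$ has nonnegative coefficients that sum to $1$, and so defines a distribution on the positive integers. Let $\xi$ be the sum of a Poisson number, with mean $\beta$, of independent draws from this distribution. Then
\begin{equation}\label{eq:pgf}
\E[z^\xi]=\exp\big(-\beta(1-z)^\alpha\big)\qquad\text{for }|z|\le1,
\end{equation}
with the principal branch of the power. This is the discrete stable law of Steutel and van Harn \cite{SvH79}.

Given a vector $\sigma$ of signs, we draw $(x,y)\sim\calD_\sigma$ as follows. Independently for each coordinate $j$, take $x_j$ uniform in $\{0,\dots,M-1\}$, take an independent copy $\xi_j$ of $\xi$, and set
\[
y_j=(x_j-\sigma_j\xi_j)\bmod M.
\]
Both marginals of $\calD_\sigma$ are uniform.

\begin{lemma}\label{lem:signs}
Let $\sigma\in\{-1,1\}^n$. With probability at least $0.98$ over $(x,y)\sim\calD_\sigma$, we have $\sigma_j(x_j-y_j)>0$ for every $j$.
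\end{lemma}

\begin{proof}
Coordinate $j$ can fail only if $\xi_j=0$ or the subtraction wraps around. The first event has probability $e^{-\beta}=1/(100n)$. By (\ref{eq:pgf}) and the inequality $\min\{t,1\}\le2(1-e^{-t})$, the second has probability
\[
\E\min\{\xi/M,1\}\le2\,\E\big[1-(1-1/M)^\xi\big]\le2\beta M^{-\alpha}=\frac{2\ln(100n)}{(2n)^{10}}\le\frac1{100n}.
\]
A union bound completes the proof.
\end{proof}

We write $u(A)$ for the uniform measure of a set $A$. The point of the next lemma is that its bound does not depend on $b$.

\begin{lemma}\label{lem:spectral}
For every $b\ge1$, every $\sigma\in\{-1,1\}^b$, and all $A,A'\subseteq\mathbb Z_M^b$,
\[
\big|\calD_\sigma(A\times A')-\calD_{-\sigma}(A\times A')\big|\le2\alpha\sqrt{u(A)u(A')}.
\]
\end{lemma}

\begin{proof}
Let $U_\sigma$ be the operator on $L^2(\mathbb Z_M^b,u)$ given by $(U_\sigma g)(x)=\E[g(y)\mid x]$ under $\calD_\sigma$. Then $\calD_\sigma(A\times A')=\langle1_A,U_\sigma1_{A'}\rangle$, so it suffices to show that $\|U_\sigma-U_{-\sigma}\|\le2\alpha$.

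The characters $x\mapsto\exp(\mathrm i\sum_j\phi_jx_j)$, with $\phi_j\in(2\pi/M)\mathbb Z$, form an orthonormal eigenbasis for both operators. By (\ref{eq:pgf}), the eigenvalue of $U_\sigma$ is $e^{-W}$, where
\[
W=\beta\sum_{j=1}^b\big(1-e^{-\mathrm i\sigma_j\phi_j}\big)^\alpha,
\]
and the eigenvalue of $U_{-\sigma}$ is its complex conjugate. Each number $1-e^{-\mathrm i\sigma_j\phi_j}$ has nonnegative real part, so its $\alpha$-th power lies in the cone $|\mathrm{Im}\,z|\le\tan(\alpha\pi/2)\,\mathrm{Re}\,z$. This cone is closed under addition, and hence contains $W$. Since $\alpha\le1/2$, we have $\tan(\alpha\pi/2)\le2\alpha$. The two eigenvalues therefore differ by
\[
2e^{-\mathrm{Re}\,W}\,|\sin\mathrm{Im}\,W|\ \le\ 4\alpha\,(\mathrm{Re}\,W)\,e^{-\mathrm{Re}\,W}\ \le\ 4\alpha/e\ \le\ 2\alpha.\qedhere
\]
\end{proof}

\subsection{The Key Information Lemma.}\label{sec:info}

Consider a protocol with private coins and finitely many outcomes of its public coins. Let $\tau$ denote the transcript together with the public coins. The \emph{information cost} of the protocol on a random input $(X,Y)$ is $I(\tau;X\mid Y)+I(\tau;Y\mid X)$. In the following variant of the bounds of \cite{BW16,KLLRX15}, this cost is measured on only one of the two distributions.

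\begin{lemma}\label{lem:info}
Let $G$ be a finite set and let $0<\delta<1$. Let $\calP$ and $\calQ$ be distributions on $G\times G$ such that $\calP$ has uniform marginals and
\[
|\calP(A\times A')-\calQ(A\times A')|\le\delta\sqrt{u(A)u(A')}\qquad\text{for all }A,A'\subseteq G.
\]
Then every protocol with information cost $J$ on $\calP$ satisfies
\[
\Pr_\calP[\mathrm{accept}]-\Pr_\calQ[\mathrm{accept}]\le\sqrt\delta+\frac{2(J+2)}{\log(1/\delta)}.
\]
\end{lemma}

\begin{proof}
As for any protocol, we can write $\Pr[\tau\mid x,y]=a_\tau(x)b_\tau(y)$ with nonnegative factors. Define
\[
\bar a_\tau(y)=\E_\calP[a_\tau(X)\mid Y=y]\quad\text{and}\quad\bar b_\tau(x)=\E_\calP[b_\tau(Y)\mid X=x].
\]
Under $\calP$ we have $\Pr[\tau\mid x]=a_\tau(x)\bar b_\tau(x)$ and $\Pr[\tau\mid y]=\bar a_\tau(y)b_\tau(y)$. Consequently,
\[
J=\E\log\frac{a_\tau(X)}{\bar a_\tau(Y)}+\E\log\frac{b_\tau(Y)}{\bar b_\tau(X)}.
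\]
For fixed $X$ and $Y$, each of these logarithms has the form $\log(p(\tau)/p'(\tau))$, where $p$ is the distribution of $\tau$ and $p'$ is another distribution. Its negative part has expectation at most $1$, because $p\log(p'/p)\le p'$. So the two positive parts have total expectation at most $J+2$. Let $\Gamma=\delta^{-1/2}$. By Markov's inequality, under $\calP$ the inequalities
\begin{equation}\label{eq:good}
a_\tau(X)\le\Gamma\bar a_\tau(Y)\quad\text{and}\quad b_\tau(Y)\le\Gamma\bar b_\tau(X)
\end{equation}
both hold except with probability at most $(J+2)/\log\Gamma$.

Now define
\[
m_\tau(x,y)=\min\{a_\tau(x),\Gamma\bar a_\tau(y)\}\cdot\min\{b_\tau(y),\Gamma\bar b_\tau(x)\}.
\]
This is at most $\Pr[\tau\mid x,y]$, with equality when (\ref{eq:good}) holds. It is also the integral over $s,t>0$ of the indicator of the rectangle $A_{s,t}\times A'_{s,t}$, where
\[
A_{s,t}=\{x:a_\tau(x)>s,\ \Gamma\bar b_\tau(x)>t\},\qquad
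A'_{s,t}=\{y:\Gamma\bar a_\tau(y)>s,\ b_\tau(y)>t\}.
\]
Since the marginals of $\calP$ are uniform,
\[
\iint u(A_{s,t})\,ds\,dt=\Gamma\,\E[a_\tau(X)\bar b_\tau(X)]=\Gamma\Pr_\calP[\tau],
\]
and the same holds for $A'_{s,t}$. The hypothesis and the AM--GM inequality now give
\[
|\E_\calP[m_\tau]-\E_\calQ[m_\tau]|\le\delta\Gamma\Pr_\calP[\tau].
\]
Summing over all accepting $\tau$, we obtain
\[
\Pr_\calQ[\mathrm{accept}]\ \ge\ \sum_\tau\E_\calQ[m_\tau]\ \ge\ \sum_\tau\E_\calP[m_\tau]-\delta\Gamma\ \ge\ \Pr_\calP[\mathrm{accept}]-\frac{J+2}{\log\Gamma}-\delta\Gamma.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lift}.}\label{sec:lift}

Let $\Pi$ be a protocol for $\calS\circ\GT_L$ with cost $C$ and error at most $1/3$. We may view it as a distribution over finitely many deterministic protocols of cost at most $C$, which are defined on all inputs. By Lemma~\ref{lem:signs}, on $\calD_\sigma$ it outputs a solution for $\sigma$ with probability at least $\frac23\cdot0.98>0.65$.

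In the manner of \cite{GP18}, we extract a function from $\Pi$. Let $f(\sigma)$ be a solution for $\sigma$ that $\Pi$ is most likely to output on $\calD_\sigma$. Let $r=\cbs(\calS)$. Fix a critical input $\sigma$ with disjoint sensitive blocks $B_1,\dots,B_r$ for $f$, and let $B_0$ contain the remaining coordinates.

Say that $\Pi$ \emph{accepts} if it outputs $f(\sigma)$. As $\sigma$ is critical, $\Pi$ accepts on $\calD_\sigma$ with probability at least $0.65$. For $i\ge1$, it accepts on $\calD_{\sigma^{B_i}}$ with probability at most $1/2$. Indeed, either $f(\sigma)$ is not a solution for $\sigma^{B_i}$, or the different output $f(\sigma^{B_i})$ is at least as likely.

Let $(X,Y)\sim\calD_\sigma$, and let $(X_i,Y_i)$ be its restriction to $B_i$. These $r+1$ pairs are independent. For each $i\ge1$ we define a protocol $\Pi_i$ whose input occupies block $B_i$. The players sample $X_{<i}$ and $Y_{>i}$ publicly. Alice privately samples $X_{>i}$ given $Y_{>i}$, and Bob privately samples $Y_{<i}$ given $X_{<i}$. They then run $\Pi$.

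Let $\rho$ be the restriction of $\sigma$ to $B_i$. If the input of $\Pi_i$ is drawn from $\calD_\rho$ or from $\calD_{-\rho}$, then the input of $\Pi$ is drawn from $\calD_\sigma$ or from $\calD_{\sigma^{B_i}}$, respectively. So the acceptance probability of $\Pi_i$ is at least $0.15$ higher on $\calD_\rho$ than on $\calD_{-\rho}$. Apply Lemmas~\ref{lem:spectral} and~\ref{lem:info} with $\delta=2\alpha\le2^{-100}$. The information cost $J_i$ of $\Pi_i$ on $\calD_\rho$ satisfies
\begin{equation}\label{eq:each}
J_i\ \ge\ 0.05\log(1/\delta)-2\ \ge\ 0.03\log(1/\delta).
\end{equation}

On the other hand, let $\tau$ be the transcript and public coins of $\Pi$ on $(X,Y)$. Then
\begin{align*}
J_i&=I(\tau;X_i\mid X_{<i},Y_{\ge i})+I(\tau;Y_i\mid X_{\le i},Y_{>i})\\
&\le I(\tau;X_i\mid X_{<i},Y)+I(\tau;Y_i\mid X,Y_{>i}).
\end{align*}
The inequality holds because $Y_{<i}$ is independent of $X_i$ given $(X_{<i},Y_{\ge i})$, and $X_{>i}$ is independent of $Y_i$ given $(X_{\le i},Y_{>i})$. By the chain rule,
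\[
\sum_{i=1}^rJ_i\le I(\tau;X\mid Y)+I(\tau;Y\mid X)\le2C.
\]
Together with (\ref{eq:each}), this gives $C\ge0.015\,r\log(1/\delta)$. Since $1/\delta=L/(20\log(2n))\ge2^{100}$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:lower}.}\label{sec:deduce}

Let $\calS_N$ be the following search problem on $n=N-1$ signs $\sigma_1,\dots,\sigma_{N-1}$. With the conventions $\sigma_0=-1$ and $\sigma_N=1$, find $j\in\{1,\dots,N\}$ such that $\sigma_{j-1}\ne\sigma_j$.

\begin{lemma}\label{lem:cbs}
$\cbs(\calS_N)\ge\frac14\log N$.
\end{lemma}

\begin{proof}
Let $f$ pick a solution for each input. For $1\le k\le N$, let $\sigma^{(k)}$ be negative before position $k$ and positive from $k$ on. This input is critical, and $f(\sigma^{(k)})=k$. The block $\{1\}$ is sensitive at $\sigma^{(1)}$, which proves the lemma for $N\le16$.

Take a power of two $d$ with $1\le d\le N/4$, and take $1\le j\le N-2d$. Reversing the block $[j+d,j+2d)$ in $\sigma^{(j)}$ gives the same input as reversing the block $[j,j+d)$ in $\sigma^{(j+2d)}$. On this input $f$ cannot equal both $j$ and $j+2d$, so one of the two blocks is sensitive.

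There are at least $(\lfloor\log N\rfloor-1)N/2$ choices of $(j,d)$. Each gives a different pair consisting of an input $\sigma^{(k)}$ and a sensitive block of the form $[k+d,k+2d)$ or $[k-2d,k-d)$. For fixed $k$, these blocks are pairwise disjoint. So some $\sigma^{(k)}$ has at least $(\lfloor\log N\rfloor-1)/2$ disjoint sensitive blocks, and this is at least $\frac14\log N$ when $N\ge16$.
\end{proof}

A protocol for $\Cross_{N,L}$ solves $\calS_N\circ\GT_L$ once we set $(x_0,y_0)=(0,1)$ and $(x_N,y_N)=(1,0)$. Note that $\log(2n)\le2\log N$. If $L\ge2C_0\log N$, Theorem~\ref{thm:lower} therefore follows from Theorem~\ref{thm:lift} and Lemma~\ref{lem:cbs}.

For smaller $L$ we need only the bound $\Omega(\log N)$. Consider the $N$ inputs with entries in $\{0,1\}$ and sign patterns $\sigma^{(1)},\dots,\sigma^{(N)}$. Their answers are unique and distinct. For some fixing of the coins the protocol is correct on at least $2N/3$ of them, so its cost is at least $\log(2N/3)=\Omega(\log N)$. \qed

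\section{Cake Cutting and Local Search: Proof of Theorem~\ref{thm:apps}.}\label{sec:apps}

\noindent\emph{Part (i).} The reduction to the crossing problem is due to \cite{BN19}; we give a version of it for completeness. Let $\eta=\eps/2$. Each player mixes the uniform measure into his or her valuation with weight $\eta$. This changes the value of any piece by at most $\eta$, and the new densities lie in $[\eta,D]$.

Let $F$ be Alice's new distribution function, extended to $\mathbb R$ by $F(t+1)=F(t)+1$, and let
\[
p(t)=F^{-1}\big(F(t)+1/2\big).
\]
Then $p$ is increasing and $\Lambda$-Lipschitz with $\Lambda=D/\eta$. It satisfies $t<p(t)<t+1$ and $p(p(t))=t+1$. Define $q$ in the same way for Bob. Let $m=\lceil D(\Lambda+2)/\eta\rceil=O(\eps^{-2})$, and for $0\le i\le m$ put
\[
x_i=\lfloor m\,p(i/m)\rfloor\quad\text{and}\quad y_i=\lfloor m\,q(i/m)\rfloor.
\]

The players exchange $x_0$ and $y_0$. If these are equal, they set $j=0$. Otherwise assume by symmetry that $x_0<y_0$, and let $N=y_0$. Then $p(0)<N/m\le q(0)$, so $p(N/m)\ge1\ge q(N/m)$, and hence $x_N\ge y_N$. By Theorem~\ref{thm:upper}, the players find an up-crossing $j\le N$ with $O(\log m)$ bits. (If $N=1$ they take $j=1$.)

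Let $t=j/m$. We claim that
\[
q(t)-\frac1m\ \le\ p(t)\ \le\ q(t)+\frac{\Lambda+1}{m}.
\]
This is clear for $j=0$. For $j\ge1$, the first inequality follows from $x_j\ge y_j$. The second follows from $x_{j-1}\le y_{j-1}$, the Lipschitz bound on $p$, and the monotonicity of $q$.

Alice announces $x_j$, and the first piece is the arc $[t,x_j/m]$ taken modulo $1$. This partition has at most two cuts. The right end of the arc is within $(\Lambda+2)/m$ of both $p(t)$ and $q(t)$. So both modified valuations give the arc value $1/2\pm\eta$, and both original valuations give it value $1/2\pm\eps$.

\medskip\noindent\emph{Part (ii).} Let the path have vertices $1,\dots,N$, and write $H=f+g$. For the upper bound, set $(x_0,y_0)=(0,1)$ and $(x_N,y_N)=(1,0)$, and for $1\le j<N$ set
\[
x_j=2^L+f(j)-f(j+1),\qquad y_j=2^L+g(j+1)-g(j).
\]
Then $x_j-y_j=H(j)-H(j+1)$, so every up-crossing is a local maximum of $H$. Theorem~\ref{thm:upper} applies with $L+1$ in place of $L$.

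For the lower bound, take an instance of $\Cross_{N,L'}$ with $L'=L-\lceil\log N\rceil\ge L/2$, and set
\[
f(j)=\sum_{i=j}^{N-1}x_i,\qquad g(j)=\sum_{i=1}^{j-1}y_i.
\]
These values have at most $L$ bits, and again $H(j)-H(j+1)=x_j-y_j$. So every local maximum is an up-crossing, and Theorem~\ref{thm:lower} applies. \qed

\end{document}
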